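\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\lin}{\multimap}
\newcommand{\lex}{\mathcal{L}}
\newcommand{\Tr}{\mathbf{T}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\fin}{{\dashv}}
\newcommand{\enc}[1]{\lfloor #1\rfloor}

\begin{document}
\title{The Hierarchy of Abstract Categorial Grammars Is Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abstract categorial grammars are classified by the order $m$ of their abstract
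signature and the order $n$ of their lexicon. For $m=2$ the resulting hierarchy
of languages is known to collapse, by results of Salvati and Kanazawa. This
paper determines the hierarchy for all $m\geq3$. The expressive power depends
only on $m+n$, grows strictly until $m+n=7$, and does not grow afterwards. In
particular, every string or tree language generated by an abstract categorial
grammar has a third-order grammar with a fourth-order lexicon, and neither order
can be lowered while the other is kept. The collapse comes from an analysis of
paths in the nets of linear lambda terms. The separations combine the same
analysis with an amalgamation argument for branching counter systems.
\end{abstract}

\section{Introduction}

Abstract categorial grammars (ACGs)~\cite{dG01}, like the closely related lambda
grammars~\cite{Mus03}, describe languages by means of the linear lambda
calculus. A derivation is a linear term over an abstract signature, and a lexicon
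translates it into a term which normalizes to a string or a tree. Two parameters
measure how much a grammar relies on higher types: the order $m$ of the abstract
constants, and the order $n$ of the types which interpret the abstract atoms.
They give rise to a hierarchy of language classes, whose study goes back to de
Groote and Pogodalla~\cite{dGP04}. The basic question about it is whether higher
orders keep producing new languages.

The answer is known for $m=2$, where derivations are ordinary trees. De Groote
and Pogodalla encoded linear context-free rewriting systems with fourth-order
lexicons. Salvati~\cite{Sal07} proved that lexicons of higher order give no
further string languages. Kanazawa~\cite{Kan10} obtained the corresponding result
for trees through hyperedge replacement grammars. For $m\geq3$, derivations
contain bound variables and much less is known. Such grammars generate
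NP-complete languages~\cite{YK05}. Their emptiness problem amounts to
reachability in branching vector addition systems~\cite{dGGS04}, for which a
decidability proof has only just appeared~\cite{BLS26a}. One can lower $m$ to $3$
at the price of raising $n$, but to our knowledge it has remained open whether
$n$ can then be bounded. The second-order methods do not apply, because a
subderivation is connected to its surroundings through an unbounded number of
free variables.

We settle the question, for strings and for trees. For $m\geq3$ the class of
generated languages depends only on $\min\{m+n,7\}$, and different values give
different classes. So there are exactly three classes of string languages and
four classes of tree languages from the third order on. The separations hold for
arbitrary grammars, with no assumption of lexicalization and no bound on the size
of derivations.

Our main tool is the reading of a linear term as a system of paths, which comes
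from the geometry of interaction~\cite{Gir89} and underlies~\cite{Sal07,Kan10}.
Two observations make it work in the presence of variables. First, the
surroundings of a subderivation never connect two of its free variables to each
other. Second, the two sides of every application can be ordered so that only
boundedly many free variables have a value which is still incomplete. (The choice
is by a comparison of loads, somewhat as in register allocation~\cite{SU70}.) All
other variables stand for tuples of contexts, and these have fourth-order types,
as in~\cite{dGP04}. The separations follow the pattern of copying
theorems~\cite{ES76,KS10}: a grammar of low order which generates several copies
of a word can use most of its variables only as counters. To defeat the counters
we use the well-quasi-order on branching runs of Bizi\`ere, Leroux and
Sutre~\cite{BLS26b}, which extends one of Jan\v{c}ar~\cite{Jan90}; see
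also~\cite{ASSZ24} for amalgamation as a language-theoretic tool. We amalgamate
the upper and lower halves of runs with different multiplicities, and we give
that argument in full.

Section~\ref{sec:syntax} fixes the definitions. Section~\ref{sec:classes} states
the main theorem and shows that the two orders can be traded for each other.
Section~\ref{sec:nets} introduces nets and regions, from which
Section~\ref{sec:collapse} derives the collapse. The separations are proved in
Section~\ref{sec:sep}.

\section{Syntax}\label{sec:syntax}

\emph{Types} are built from atoms by $\lin$. Every type has the form
$A_1\lin\cdots\lin A_r\lin a$ with $a$ an atom, called its \emph{target}. The
\emph{order} of a type is given by
\[
\ord(a)=1,\qquad \ord(A\lin B)=\max\{\ord(A)+1,\ord(B)\}.
\]
Substituting types of order at most $q$ for the atoms of a type of order $p$
gives a type of order at most $p+q-1$.

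A \emph{signature} is a finite set of atoms together with a finite set of typed
constants. All terms are simply typed and \emph{linear}: each variable, free or
bound, occurs exactly once. Every term is $\beta\eta$-equal to a unique
\emph{long normal} term $\lambda\vec x.\,HN_1\cdots N_r$, where $H$ is a constant
or a variable, the body has atomic type, and the $N_i$ are long normal.

A \emph{tree signature} has a single atom $o$, and its constants have types
$o^r\lin o$, where $o^r$ stands for $r$ arguments of type $o$. A \emph{context}
is a closed long normal term of type $o^r\lin o$, that is, a tree with $r$ holes.
If all constants are unary, the contexts of type $\sigma=o\lin o$ are the words,
and concatenation is composition.

A \emph{grammar} $G=(\Sigma,\Delta,\lex,s)$ consists of an \emph{abstract}
signature $\Sigma$, a tree signature $\Delta$, an atom $s$ of $\Sigma$, and a
\emph{lexicon} $\lex$. The lexicon maps each atom of $\Sigma$ to a type over $o$,
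and each constant $c:A$ to a closed term of type $\lex(A)$ over $\Delta$. It is
extended homomorphically to types and terms. A \emph{derivation} is a closed term
$M:s$ over $\Sigma$, and its \emph{value} is the long normal form of $\lex(M)$.
The language of $G$ is the set of values of derivations. We call $G$ a \emph{tree
grammar} if $\lex(s)=o$, and a \emph{string grammar} if all constants of $\Delta$
are unary and $\lex(s)=\sigma$. Only these two kinds are considered.

\section{Subclasses}\label{sec:classes}

A grammar has \emph{order $(m,n)$} if the types of its abstract constants have
order at most $m$ and the images of its abstract atoms have order at most $n$.
Let $\Tr(m,n)$ and $\St(m,n)$ be the classes of languages of tree grammars and
string grammars of order $(m,n)$. We always take $n\geq1$ for trees and $n\geq2$
for strings. The classes with $m\geq3$ turn out to be the following, and they
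increase strictly along each row.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$m+n$ & $4$ & $5$ & $6$ & $\geq7$\\ \hline\hline
$\Tr(m,n)$ & $\Tr(3,1)$ & $\Tr(3,2)$ & $\Tr(3,3)$ & $\Tr(3,4)$\\ \hline
$\St(m,n)$ & --- & $\St(3,2)$ & $\St(3,3)$ & $\St(3,4)$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Let $m,m'\geq3$. Then $\Tr(m,n)\subseteq\Tr(m',n')$ if and only if
$\min\{m+n,7\}\leq\min\{m'+n',7\}$. The same holds for $\St$.
\end{theorem}

This follows from Proposition~\ref{prop:trade} and Theorems~\ref{thm:collapse}
and~\ref{thm:sep}. The left-to-right inclusions in the next statement are
folklore, and we claim no novelty for them.

\begin{proposition}\label{prop:trade}
For $m\geq3$, $\Tr(m,n)=\Tr(3,m+n-3)$ and $\St(m,n)=\St(3,m+n-3)$.
\end{proposition}
\begin{proof}
Take a grammar of order $(m,n)$. Write each type as
$C=(\vec A_1\lin b_1)\lin\cdots\lin(\vec A_r\lin b_r)\lin b$, where $b$ and the
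$b_i$ are atoms. Let $\mathcal V$ be the least set which contains the members of
all the lists $\vec A_i$ whenever $C$ is in $\mathcal V$ or is the type of a
constant. It is finite, its members have order at most $m-2$, and it contains the
types of all variables in long normal derivations. Add an atom $[A]$ with image
$\lex(A)$ for each $A\in\mathcal V$, and put
\[
C^\flat=([\vec A_1]\lin b_1)\lin\cdots\lin([\vec A_r]\lin b_r)\lin b .
\]
Change the type of each constant from $C$ to $C^\flat$, and add constants
$\mathit{var}_A:[A]\lin A^\flat$ whose images are identities. Replacing each
occurrence of a variable $x:A$ by $\mathit{var}_A\,x$ is a value-preserving
bijection between old and new long normal derivations. The new grammar has order
$(3,m+n-3)$.

The new grammar is also \emph{separated}, in the following sense. Its atoms are
divided into \emph{variable atoms} $[A]$ and \emph{node atoms}. The target of
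each constant is a node atom. Each argument type of a constant is either a
variable atom, or has the form $a_1\lin\cdots\lin a_p\lin b$ with variable atoms
$a_i$ and a node atom $b$.

For the converse, take a grammar of order $(3,m+n-3)$. By the above we may assume
it separated. For a type $A$ over $o$, define $D(A)$ as follows. If
$\ord(A)\leq n$, it is a fresh atom with image $A$. Otherwise
$A=A_1\lin\cdots\lin A_r\lin o$, and $D(A)$ is
$D(A_1)\lin\cdots\lin D(A_r)\lin e$ for a fresh atom $e$ with image $o$. By
induction, $\ord(D(A))\leq\max\{1,\ord(A)-n+1\}$. Replace every abstract atom $a$
by $D_a=D(\lex(a))$, and keep the images of the constants. Then $D_s$ is an atom
and the resulting grammar has order $(m,n)$. Every old derivation translates into
a new one with the same value. We show that, up to $\eta$, there are no other
long normal derivations. We use this fact:
\begin{quote}
$(*)$ Let $W$ be a long normal term whose type $E$ has pairwise distinct atoms.
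Suppose that every constant or free variable of $W$ whose target occurs in $E$ is
a variable of type $E$. Then $W$ is $\eta$-equal to such a variable.
\end{quote}
Indeed, let $E=E_1\lin\cdots\lin E_r\lin e$. The head of $W$ has target $e$, so
$W=\lambda u_1\ldots u_r.\,xW_1\cdots W_r$ with $x:E$ free. The hypothesis passes
to $W_i:E_i$, where the only eligible variable is $u_i$. So $W_i=_\eta u_i$ by
induction.

Now let $U$ be long normal of type $D_b$, with $b$ a node atom, and let its free
variables have types $D_a$ for variable atoms $a$. Its head must be a constant
$c$ whose old target is $b$, so
$U=\lambda u_1\ldots u_r.\,c\,W_1\cdots W_l\,U_1\cdots U_r$, where the $W_i$ fill
the old argument places. By $(*)$, $U_i=_\eta u_i$. By linearity no $u_i$ occurs
in the $W_j$, and $U=_\eta cW_1\cdots W_l$. A term $W_j$ in the place of a
variable atom is $\eta$-equal to a variable, again by $(*)$. Any other $W_j$ is
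$\lambda\vec x.U'$, where $U'$ satisfies the same hypotheses as $U$. By
induction, $U$ is $\eta$-equal to the translation of an old term.
\end{proof}

\section{Nets and Regions}\label{sec:nets}

A \emph{net} is a finite directed graph with three kinds of vertices.
\begin{itemize}
\item A \emph{cell} is labelled by a constant of some arity $r$. It has one
incoming edge and $r$ ordered outgoing edges.
\item An \emph{input} has one outgoing edge and no other edge.
\item An \emph{output} has one incoming edge and no other edge.
\end{itemize}
Inputs and outputs are called \emph{ports}, and carry distinct names. We also
allow closed loops without vertices, and count them as cycles.

The \emph{sum} $F+F'$ is defined when every name common to $F$ and $F'$ is an
input of one and an output of the other. It is obtained from the disjoint union
by deleting each such pair of ports and fusing their edges. We write $F\sqcup F'$
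when no name is common. The sum is associative as long as no name occurs in more
than two summands.

A \emph{forest} is a net without directed cycles. Each of its connected
components has exactly one input, and so is a context once its outputs are
ordered. The \emph{shape} of a forest records its inputs, its outputs, and their
partition into components.

\begin{lemma}\label{lem:shape}
Let $F$ and $F'$ be forests. Whether $F+F'$ is a forest, and if so its shape,
depend only on the shapes of $F$ and $F'$. The components of the sum are then
given by terms in the components of $F$ and $F'$. These terms depend only on the
shapes, and together they use each component exactly once.
\end{lemma}
\begin{proof}
Replace each component by a single cell labelled by a variable, and form the sum.
Within a component every output is reachable from the input, so this does not
affect cycles or connectedness.
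\end{proof}

To a term $N:B$ over $\Delta$ we associate a net $\net(N)$, whose ports are
grouped into \emph{bundles}. The \emph{root bundle} has a port for each
occurrence of $o$ in $B$. For each free variable $x:A$, the \emph{bundle of $x$}
has a port for each occurrence of $o$ in $A$. The inputs are the positive
occurrences in $B$ and the negative occurrences in the types of the variables.
\begin{itemize}
\item $\net(x)$ consists of edges joining corresponding ports of its two bundles.
\item The net of a constant is a single cell.
\item $\net(\lambda x.N)$ is $\net(N)$, with the bundle of $x$ now counted as part
of the root bundle.
\item $\net(NN')$ is $\net(N)+\net(N')$, where the root bundle of $N'$ shares its
names with the argument part of the root bundle of $N$, and no other names are
shared.
\end{itemize}
By induction on $N$, the net of $N[N'/x]$ is the sum of $\net(N)$ and $\net(N')$
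along the bundle of $x$. This is also the net of $(\lambda x.N)N'$. An
$\eta$-expansion only prolongs edges. Hence $\beta\eta$-equal terms have the same
net. The net of a context is the context itself.

Fix a grammar and a derivation $M$, viewed as a tree of applications,
abstractions, constants and variables. Each leaf contributes the net of its
image. Choose names so that the sum of these nets is $\net(\lex(M))$, which is
the value of $M$. Call the components of the leaf nets \emph{pieces}. Each name
occurs in at most two pieces. We identify a set of pieces with its sum. This is a
forest, since the sum of all pieces is one. Its ports are the names which occur
in exactly one of its pieces.

For a node $v$ of $M$, let $\In(v)$ be the set of pieces coming from the subterm
at $v$, and let $\Out(v)$ be the set of the other pieces. The ports of $\In(v)$
form the \emph{bundles of $v$}: a root bundle, and one bundle for each variable
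free at $v$. The following lemma is where it matters that $\Delta$ is a tree
signature.

\begin{lemma}[Isolation]\label{lem:iso}
Let $v$ be a node of $M$.
\begin{enumerate}
\item No component of $\Out(v)$ has ports in two different bundles of $v$.
\item Let $x:A$ be free at $v$. Let $V_x$ be a union of components of $\Out(v)$
whose ports are exactly the bundle of $x$. Then $V_x$ is the net of a closed term
$N_x:\lex(A)$.
\item If this holds for two variables $x$ and $y$, then the pieces outside
$V_x\cup V_y$ sum to the net of a term $Q:\lex(s)$ with free variables $x$ and
$y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the subterm at $v$, with free variables $x_1,\ldots,x_p$. Obtain $M'$
from $M$ by replacing $N$ with $fx_1\cdots x_p$, for a fresh variable $f$. The
net of $\lex(M')$ is $\Out(v)$, with the bundles of $v$ renamed as ports of $f$,
together with a bare edge for each port of $\In(v)$ which is a port of the whole
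net.

The long normal form of $\lex(M')$ is $\lambda\vec z.\,P$, where $P:o$ and
$\vec z$ consists of at most one variable, of type $o$. All arguments of
constants have type $o$. So the branch of $P$ leading to $f$ passes only through
constants, and
\[
P=t[\,fN_1\cdots N_p\,N'_1\cdots N'_r\,]
\]
for a tree $t$ with one hole, built from constants and $\vec z$. Thus the $N_i$
and $N'_j$ have no free variables other than $\vec z$. The net is the disjoint
union of the nets of $t$, of the $N_i$ and of the $N'_j$. The bundle of $x_i$
meets only the net of $N_i$, and the root bundle meets only the nets of $t$ and
of the $N'_j$. This proves (1).

Every component of $\net(N_i)$ has an input, and this input lies in the bundle of
$x_i$. Under the hypothesis of (2) for $x=x_i$, we therefore have
$V_x=\net(N_i)$, and $N_i$ is closed. For (3), take
$Q=\lambda\vec z.\,t[N^*N'_1\cdots N'_r]$, where $N^*$ is $\lex(N)$ with $N_i$
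substituted for each $x_i$ other than $x$ and $y$.
\end{proof}

Let $\mathcal S$ be the finite set of subtypes of $s$ and of the types of
abstract constants. Call a derivation \emph{proper} if all its subterms have
types in $\mathcal S$. Long normal derivations are proper. Let $k$ be the largest
number of occurrences of $o$ in a type $\lex(A)$ with $A\in\mathcal S$. In a
proper derivation every bundle has at most $k$ ports.

The set $\In(v)$ can have many ports. We enlarge it to a \emph{region} $R(v)$
with few ports, and attach a set of pieces $V(x)$ to each variable. We call $x$
\emph{sealed} if the ports of $V(x)$ are exactly the bundle of $x$, and
\emph{exposed} otherwise.

\begin{lemma}[Regions]\label{lem:reg}
For every proper derivation there are sets of pieces $R(v)\supseteq\In(v)$ and
$V(x)$ with the following properties.
\begin{enumerate}
\item If $x$ is free at $v$, then $V(x)$ is the union of the components of
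$R(v)\setminus\In(v)$ which have a port in the bundle of $x$.
\item The region of the root is the set of all pieces. The region of an
abstraction is also the region of its child.
\item The children of an application $v$ can be named $u$ and $w$ so that
\[
R(u)=\In(u)\cup\bigcup_{x\text{ free at }u}V(x),\qquad R(w)=R(v).
\]
\item Each $R(v)$ has at most $2k$ ports, and at most $2k$ exposed variables are
free at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed from the root, whose region has at most $k$ ports. Suppose that $R(v)$
has at most $2k$ ports and that (1) holds at $v$. Put $E=R(v)\setminus\In(v)$.
Each component of $E$ lies in a component of $\Out(v)$. By Lemma~\ref{lem:iso},
the sets $V(x)$ for $x$ free at $v$ are pairwise disjoint, and $V(x)$ has no port
in another bundle of $v$.

Let $\partial(x)$ be the set of ports of $R(v)$ which are ports of $V(x)$ or
belong to the bundle of $x$. These sets are pairwise disjoint. Moreover,
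$\partial(x)$ is exactly the symmetric difference between the bundle of $x$ and
the set of ports of $V(x)$. So $x$ is exposed if and only if
$\partial(x)\neq\emptyset$. This gives the second half of (4).

If $v$ is an abstraction, its child has the same sets $\In$ and $R$, and we use
(1) to define $V$ for the bound variable.

If $v$ is an application, each of its free variables is free at exactly one
child. So for one of the children, which we call $u$,
\[
\sum_{x\text{ free at }u}|\partial(x)|\leq k .
\]
Define $R(u)$ and $R(w)$ by (3). A port of $R(u)$ lies in the root bundle of $u$
or in one of the sets $\partial(x)$ just counted. Hence $R(u)$ has at most $2k$
ports, and so has $R(w)=R(v)$.

Property (1) holds at $u$, since $R(u)\setminus\In(u)$ is a union of components
of $E$. At $w$ we have $R(w)\setminus\In(w)=E\cup\In(u)$. If $x$ is free at $w$,
each port of $V(x)$ is shared with $\In(w)$ or is a port of $R(v)$, and so does
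not occur in $\In(u)$. The components of $V(x)$ therefore remain components, and
(1) holds at $w$.
\end{proof}

If $x$ is sealed and free at $v$, all ports of $V(x)$ are shared with $\In(v)$.
So $V(x)$ is a union of components of $\Out(v)$, and parts (2) and (3) of
Lemma~\ref{lem:iso} apply to it.

\section{On the Order of the Lexicon}\label{sec:collapse}

We now build a grammar which computes the regions of a derivation. The
construction is stated with some freedom, which Section~\ref{sec:sep} will use.

Fix $\ell\in\mathbb N$ and a set $\mathcal D$ of proper derivations, each with
regions as in Lemma~\ref{lem:reg}. Suppose that in each of them the variables are
divided into \emph{threaded} and \emph{stored} ones. We require that every stored
variable is sealed, and that at most $\ell$ threaded variables are free at any
node. Put
\[
I(v)=\bigl(R(v)\setminus\In(v)\bigr)\setminus
\bigcup\{V(x)\mid x\text{ is stored and free at }v\}.
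\]
A port of $I(v)$ is a port of $R(v)$, or lies in the root bundle, or lies in the
bundle of a threaded variable. So $I(v)$ has at most $(\ell+3)k$ ports. By
Lemma~\ref{lem:reg}, each node falls under one of five cases. Here $v'$ denotes
the child of an abstraction.
\begin{center}
\begin{tabular}{cll}
(1) & constant or threaded variable & $R(v)=\In(v)+I(v)$\\
(2) & stored variable $x$ & $R(v)=\In(v)+I(v)+V(x)$\\
(3) & abstraction of a threaded variable & $I(v)=I(v')$, \ $R(v)=R(v')$\\
(4) & abstraction of a stored variable $x$ & $I(v)=I(v')\sqcup V(x)$, \ $R(v)=R(v')$\\
(5) & application & $I(v)=I(u)\sqcup J$, \ $I(w)=J+R(u)$, \ $R(v)=R(w)$
\end{tabular}
\end{center}
In case (5), $I(u)$ is the union of the sets $V(x)$ with $x$ threaded and free at
$u$, and $J$ is the rest of $I(v)$. Then $I(w)$ consists of $J$, of $\In(u)$, and
of $V(x)$ for all $x$ free at $u$, which is the second equation.

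The table describes a computation. A node receives $I(v)$ and returns $R(v)$, and
the value $V(x)$ of a stored variable goes directly from the binder to the
occurrence. We record its finite control as follows.
\begin{itemize}
\item The \emph{sort} of a stored variable $x$ consists of its type and the shape
of $V(x)$.
\item The \emph{state} of a node $v$ consists of its type, its threaded free
variables with their types, the names in its root bundle and in the bundles of
these variables, and the shapes of $I(v)$ and $R(v)$.
\item The \emph{rule} at $v$ consists of its case and the states of $v$ and of
its children, written with their actual names. It also records the constant or
variable in case (1), the variable in case (3), the variable with its bundle and
sort in cases (2) and (4), and which child is the function in case (5).
\end{itemize}
Up to renaming of ports and variables, only finitely many sorts, states and rules
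occur in $\mathcal D$. Fix a representative of each sort and state, and order its
components and their outputs. For each rule, fix renamings which identify its
sorts and states with these representatives. They induce permutations of
components and of holes. These are definable by linear terms, and we leave them
implicit.

Let $O=\lex(s)$. For a shape $\alpha$, let $\vec\alpha$ be the list of the types
$o^r\lin o$ of its components. For a forest $F$, let $\vec F$ be the list of its
components. Put
\[
\langle\alpha\rangle=(\vec\alpha\lin O)\lin O,\qquad
\langle F\rangle=\lambda\kappa.\,\kappa\vec F .
\]
We use the same notation for lists of variables, and $+$ on such lists denotes
the terms given by Lemma~\ref{lem:shape}.

The grammar $G'$ has as atoms the sorts, the states, and a start atom $s'$. Its
lexicon $\lex'$ maps $s'$ to $O$, and a sort with shape $\alpha$ to
$\langle\alpha\rangle$. It maps a state in which $I$ and $R$ have shapes $\iota$
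and $\omega$ to $\vec\iota\lin\langle\omega\rangle$. There is one constant for
each rule, with the following type and image. Here $a$ is the sort of $x$, and
$q,q',q_u,q_w$ are the states of $v,v',u,w$.
\begin{center}
\begin{tabular}{cll}
(1) & $q$ & $\lambda\vec\xi.\,\langle\In(v)+\vec\xi\,\rangle$\\
(2) & $a\lin q$ & $\lambda y\,\vec\xi\,\kappa.\;y\,(\lambda\vec\zeta.\,\langle\In(v)+\vec\xi+\vec\zeta\,\rangle\,\kappa)$\\
(3) & $q'\lin q$ & $\lambda f\,\vec\xi.\;f\,\vec\xi$\\
(4) & $(a\lin q')\lin q$ & $\lambda f\,\vec\xi.\;f\,\langle\vec\xi_x\rangle\,\vec\xi_{v'}$\\
(5) & $q_u\lin q_w\lin q$ & $\lambda f\,g\,\vec\xi\,\kappa.\;f\,\vec\xi_u\,(\lambda\vec\zeta.\,g\,(\vec\xi_J+\vec\zeta\,)\,\kappa)$
\end{tabular}
\end{center}
In (4) and (5), the list $\vec\xi$ is split according to the decomposition of
$I(v)$. In (1) and (2), the forest $\In(v)$ is determined by the rule. Finally,
in the state $q$ of the root of a derivation, $I$ is empty and $R$ is a single
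context of type $O$. For this state we add a \emph{start rule} of type
$q\lin s'$, with image $\lambda f.\,f(\lambda\zeta.\zeta)$.

All these terms are linear and well typed. Since $O$ and the types in
$\vec\alpha$ have order at most $2$, the grammar $G'$ has order $(3,4)$.

A derivation of $G'$ may combine rules that come from different derivations of
$G$. The next lemma shows that this does no harm.

\begin{lemma}[Soundness]\label{lem:sound}
Let $U$ be a long normal abstract term of $G'$ whose type is a state $q$, and
whose free variables $y_1,\ldots,y_p$ have sorts as types. There is an abstract
term $U^\circ$ of $G$ with the following properties. It has the type recorded in
$q$. Its free variables are the threaded variables of $q$ and the $y_i$, with the
recorded types. For all forests $I,V_1,\ldots,V_p$ of the recorded shapes, with
$V_i$ placed on the bundle of $y_i$, the net
\[
R=\net(\lex(U^\circ))+I+V_1+\cdots+V_p
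\]
is a forest of the shape recorded for $R$ in $q$, and
\[
\lex'(U)\bigl[\langle V_1\rangle/y_1,\ldots,\langle V_p\rangle/y_p\bigr]\;\vec I
\ =_{\beta\eta}\ \langle R\rangle .
\]
\end{lemma}
\begin{proof}
We use induction on $U$, giving fresh names to the bundles of the $y_i$. The head
of $U$ is a rule $\rho$. An argument whose type is a sort must be a variable,
since no constant has a sort as its target.

In cases (1) and (2), $U^\circ$ is the constant or variable in question, and the
claim is Lemma~\ref{lem:shape}. In case (3), $U=\rho\,U_1$, and $U^\circ$
abstracts the threaded variable in $U_1^\circ$. This does not change the net. In
case (4), $U=\rho\,(\lambda y.U_1)$ and $U^\circ=\lambda y.U_1^\circ$. The given
forest $I$ splits as $I_1\sqcup V$, where both parts have the shapes recorded in
the rule. Apply the induction hypothesis to $I_1$, with $V$ for $y$.

In case (5), $U=\rho\,U_u\,U_w$. Let $U^\circ$ be $U_u^\circ U_w^\circ$ or
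$U_w^\circ U_u^\circ$, as the rule prescribes. Split $I$ as $I_u\sqcup J$. Let
$V_u$ and $V_w$ be the unions of the $V_i$ with $y_i$ free in $U_u$ and in $U_w$,
respectively. Put
\[
R_u=\net(\lex(U_u^\circ))+I_u+V_u,\qquad I_w=J+R_u,\qquad
R_w=\net(\lex(U_w^\circ))+I_w+V_w .
\]
The induction hypothesis for $U_u$, Lemma~\ref{lem:shape}, and the induction
hypothesis for $U_w$ show in turn that these are forests of the recorded shapes.
By associativity, $R_w=R$. The image of $\rho$ performs exactly these three
steps, which gives the required equality.
\end{proof}

\begin{proposition}\label{prop:sim}
The language of $G'$ is contained in that of $G$, and contains the values of all
derivations in $\mathcal D$.
\end{proposition}
\begin{proof}
A long normal derivation of $G'$ is the start rule applied to a closed term $U$.
By Lemma~\ref{lem:sound}, $U^\circ$ is a derivation of $G$ with the same value.
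Conversely, let $M\in\mathcal D$. Replacing each node of $M$ by its rule, and
keeping the stored variables and their binders, gives a term $U$ with
$U^\circ=M$.
\end{proof}

\begin{theorem}[Collapse]\label{thm:collapse}
Every language of a tree grammar is in $\Tr(3,4)$, and every language of a string
grammar is in $\St(3,4)$.
\end{theorem}
\begin{proof}
Let $\mathcal D$ be the set of all long normal derivations, and thread exactly
the exposed variables. By Lemma~\ref{lem:reg} we can take $\ell=2k$. Apply
Proposition~\ref{prop:sim}.
\end{proof}

\section{Separating the Levels}\label{sec:sep}

Let $Z$ be the set of words
\[
\tc\,u_1\cdots u_r\;\te\,v_{\pi(1)}\cdots v_{\pi(r)},\qquad
u_i\in(\ta^*\tb)^{n_i}\ta^*\tc,\quad v_i\in(\ta^*\td)^{n_i}\ta^*\te,
\]
where $r,n_1,\ldots,n_r\geq0$ and $\pi$ is a permutation. Write $\bar z$ for the
copy of $z$ in a disjoint alphabet, and $z^R$ for its reversal. Put
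\[
L_1=Z,\qquad L_2=\{z\#\bar z^R\mid z\in Z\},\qquad
L_3=\{z\#\bar z\#\bar z\mid z\in Z\}.
\]
With a nullary constant $\fin$, a word $w$ gives a tree $w\fin$, and $L_j$ gives
a tree language $L_j\fin$.

\begin{theorem}[Separation]\label{thm:sep}
For $j=1,2,3$, $L_j\fin\in\Tr(3,j+1)\setminus\Tr(3,j)$. For $j=2,3$,
$L_j\in\St(3,j+1)\setminus\St(3,j)$.
\end{theorem}

A string grammar of order $(3,n)$ for $L$ gives a tree grammar of the same order
for $L\fin$: add a start atom $s'$ and a constant of type $s\lin s'$ with image
$\lambda f.f\fin$. So it suffices to prove that $L_j\in\St(3,j+1)$ and
$L_j\fin\notin\Tr(3,j)$.

\subsection{Grammars for the Witnesses}

\begin{lemma}
$L_j\in\St(3,j+1)$ for $j=1,2,3$.
\end{lemma}
\begin{proof}
We represent a word $u$ by a term $\enc u$ of a type $\mathsf M_j$ of order
$j+1$:
\[
\begin{array}{ll}
\mathsf M_1=\sigma, & \enc u=u;\\
\mathsf M_2=\sigma\lin\sigma, & \enc u=\lambda w.\,u\,w\,\bar u^R;\\
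\mathsf M_3=(\sigma^3\lin\sigma)\lin\sigma, & \enc u=\lambda\kappa.\,\kappa(u)(\bar u)(\bar u).
\end{array}
\]
There is a linear product with $\enc u\cdot\enc v=\enc{uv}$. For $j=1,2$ it is
composition. For $j=3$ it is
\[
X\cdot Y=\lambda\kappa.\,X(\lambda u_1u_2u_3.\,Y(\lambda v_1v_2v_3.\,
\kappa(u_1v_1)(u_2v_2)(u_3v_3))),
\]
where $u_iv_i$ is concatenation. Let $\mathit{out}(X)$ be $X$, $X(\#)$ or
$X(\lambda u_1u_2u_3.\,u_1\#u_2\#u_3)$, respectively.

Take atoms $\mathsf{s,p,t,x,y}$ with image $\mathsf M_j$, a start atom
$\mathsf s_0$ with image $\sigma$, and constants with the following types and
images. In the third line, $(\alpha,\beta)$ ranges over $(\ta,\varepsilon)$,
$(\varepsilon,\ta)$ and $(\tb,\td)$.
\[
\begin{array}{ll}
\mathsf s\lin\mathsf s_0 & \lambda w.\,\mathit{out}(\enc\tc\cdot w)\\
(\mathsf y\lin\mathsf p)\lin\mathsf s & \lambda f.\,f\enc\varepsilon\\
\mathsf y\lin(\mathsf y\lin\mathsf p)\lin\mathsf p & \lambda v f.\,\enc\alpha\cdot f(v\cdot\enc\beta)\\
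\mathsf y\lin(\mathsf x\lin\mathsf s)\lin\mathsf p & \lambda v f.\,\enc\tc\cdot f(v\cdot\enc\te)\\
\mathsf t\lin\mathsf s & \lambda w.\,\enc\te\cdot w\\
\mathsf x\lin\mathsf t\lin\mathsf t & \lambda v w.\,v\cdot w\\
\mathsf t & \enc\varepsilon
\end{array}
\]
By induction from the root of a long normal derivation, a subterm of type
$\mathsf p$ has exactly one free variable of type $\mathsf y$, and a subterm of
type $\mathsf s$ has none. So each passage from $\mathsf s$ through $\mathsf p$
back to $\mathsf s$ writes some $u_i$ and binds a matching $v_i$ to a variable of
type $\mathsf x$. All pairs $(u_i,v_i)$ can be obtained in this way. The final
subterm of type $\mathsf t$ lists these variables in an arbitrary order.
\end{proof}

\subsection{Variables as Counters}

From now on, suppose for a contradiction that a tree grammar $G$ of order $(3,j)$
generates $L_j\fin$. In its long normal derivations all variables have atomic
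types, whose images have order at most $j$. The net of a derivation is a path,
and we read its subpaths as words. The letters $\#$ cut the path into $j$
\emph{zones}, numbered from $0$. A word of $L_j$ is determined by any one of its
zones.

Let $h$ be the homomorphism which fixes $\tb,\tc,\td,\te$ and erases all other
letters. Thus $h(L_j\fin)=h(Z)$. A \emph{gap} of $z\in Z$ is the block of $\ta$'s,
possibly empty, between two consecutive letters other than $\ta$. Call $z$
\emph{spaced} if its gaps have pairwise distinct lengths. Only one gap is forced
to be empty and the others are arbitrary, so every word of $h(Z)$ is the image of
a spaced word.

Let $\mathcal D$ be the set of long normal derivations whose value has a spaced
word in zone $0$. Call a sealed variable $x$ \emph{heavy} if some component $u$
of $V(x)$ has $|h(u)|\geq2$.

\begin{lemma}\label{lem:heavy}
The number of heavy variables free at a node of a derivation in $\mathcal D$ is
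bounded by a constant depending only on $G$.
\end{lemma}
\begin{proof}
Fix a node $v$ and consider the sealed variables free at $v$. Their sets $V(x)$
are disjoint, so at most three of them contain $\#$ or $\fin$. We disregard
these. Give each of the others a \emph{colour}, consisting of its type, the shape
of $V(x)$, and the zone of each component of $V(x)$. There are boundedly many
colours. Let $x\neq y$ have the same colour. We claim that some zone contains no
component of $V(x)$, and hence none of $V(y)$. By Lemma~\ref{lem:iso}, $V(x)$ and
$V(y)$ are the nets of closed terms $N_x$ and $N_y$ whose type has order at most
$j$.

If $j=1$, then $N_x$ is a tree and contains $\fin$, so this case does not arise.
If $j=2$, then $N_x$ is a context, so $V(x)$ has one component and misses one of
the two zones.

Let $j=3$, and take $Q$ from Lemma~\ref{lem:iso} in long normal form. Its
constants are unary, except for $\fin$. So, after exchanging the roles of $x$ and
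$y$ if necessary, $Q$ is a string of letters applied to $xP_1\cdots P_r$, with
$y$ occurring in some $P_i$. The closed term $P_i[N_y/y]$ has a type of order at
most $2$. Its net $\net(P_i)+V(y)$ is therefore a context, and so is connected.
This is a subpath which contains all components of $V(y)$ and none of $V(x)$. If
$V(y)$ meets zones $0$ and $2$, the subpath covers zone $1$, which then contains
no component of $V(x)$. This proves the claim.

Exchange $x$ and $y$ in the subterm at $v$. The result is a derivation. Its value
is obtained by exchanging each component of $V(x)$ with the corresponding
component of $V(y)$. No $\#$ moves and one zone is untouched. Since the new value
is in $L_j\fin$, it equals the old one.

Suppose that two corresponding components both have $h$-images of length at least
$2$. Then both lie in zone $0$, and each contains a gap together with the two
letters delimiting it. These gaps have different lengths, and the exchange
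reverses their order. This is impossible, because the word is unchanged and has
only one gap of each length. So for each colour and each of the at most $k$
components, at most one variable is heavy on account of that component.
\end{proof}

Apply the construction of Section~\ref{sec:collapse} to $\mathcal D$, threading
the variables which are exposed or heavy. Lemmas~\ref{lem:reg}
and~\ref{lem:heavy} provide the bound $\ell$. We make one change: a shape now
also records, for each component $u$, the word $h(u)$ if $|h(u)|\leq1$, and the
mark ``long'' otherwise. There are still finitely many shapes, and the shapes of
the summands still determine the shape of a sum. So Lemma~\ref{lem:sound} and
Proposition~\ref{prop:sim} hold with the same proofs. In the resulting grammar
$G'$, the sort of a variable $x$ determines the $h$-images of all components of
$V(x)$.

A \emph{skeleton} is a tree of rules of $G'$ with matching states, which has the
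start rule at its root. Rules of case (2) are leaves and rules of case (4) are
unary; no variables are written. Let $d$ be the number of sorts. For a node $v$,
let $\gamma(v)\in\mathbb Z^d$ count, for each sort, the nodes of case (2) minus
the nodes of case (4) in the subtree at $v$. A skeleton is \emph{valid} if
$\gamma\geq0$ everywhere and $\gamma=0$ at the root.

Erasing the variables from a long normal derivation of $G'$ gives a valid
skeleton. Every valid skeleton arises in this way. Indeed, going up from the
leaves, each node of case (4) has a leaf of its sort below it which is still
unbound, and we let it bind any such leaf.

A skeleton is evaluated by the equations (1)--(5), applied to $h$-images, with
two modifications. In case (4), the words of $V(x)$ are \emph{discarded}. In case
(2), the words recorded in the sort are written afresh. By the proof of
Lemma~\ref{lem:sound}, all forests passed during the evaluation of a derivation
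have their recorded shapes. So for a valid skeleton:
\begin{itemize}
\item the result is the $h$-image of the value of any derivation with this
skeleton, and so lies in $h(Z)$;
\item every discarded word has length at most $1$.
\end{itemize}
By Proposition~\ref{prop:sim}, every word of $h(Z)$ is the result of a valid
skeleton. It remains to show that this is impossible.

\subsection{Imbalance}

For a word $w$, let $\delta(w)$ be the finitely supported integer vector whose
$n$-th coordinate is the number of occurrences of $\tc\tb^n\tc$ in $w$ minus the
number of occurrences of $\te\td^n\te$. It vanishes on $h(Z)$ and on words of
length at most $1$. We use the $\ell^1$-norm. At most one occurrence straddles a
given boundary between two letters, so
\[
\|\delta(ww')-\delta(w)-\delta(w')\|\leq1 .
\]

A \emph{part} of a skeleton is a connected set of its nodes. Evaluate a part on
its own, using a distinct symbol for each word which enters it. The words which
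leave it, including the final result if the part contains the root, are strings
of letters and symbols. Each symbol occurs at most once in them. The \emph{runs}
of the part are the maximal nonempty factors of these strings which consist of
letters. They depend only on the part as a labelled tree. Let $\delta(P)$ be the
sum of $\delta$ over the runs of a part $P$.

Boundedly many words cross each edge. So there is a constant $K$ such that
cutting a skeleton along $t\geq1$ edges gives at most $Kt$ runs in total. If the
skeleton is valid, its result is a concatenation of these runs, each used at most
once. An unused run ends up in a discarded word, and so has length $1$.

For a set $X$ of nodes of a valid skeleton, let $\delta_X$ be the sum of $\delta$
over the maximal factors of the result whose letters are written at nodes of $X$.
If $X$ is a union of parts of the cut, we obtain
\begin{equation}\label{eq:cut}
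\Bigl\|\delta_X-\sum_{P\subseteq X}\delta(P)\Bigr\|\leq Kt .\tag{$\dagger$}
\end{equation}
When $X$ is the whole skeleton, $\delta_X=0$.

\begin{lemma}\label{lem:grid}
For every large $N$ there is a valid skeleton $\Theta_N$ with a marked node,
other than the root, having the following property. If $X$ is the subtree at the
marked node, then $\delta_N=\delta_X$ is supported in the interval
$(N^3,N^3+N^2]$, and $\|\delta_N\|\geq N-2K$.
\end{lemma}
\begin{proof}
Arrange the $N^2$ numbers of the interval in an $N\times N$ matrix. Take the word
of $h(Z)$ which has these numbers as lengths of its $\tb$-blocks, listed row by
row, and of its $\td$-blocks, listed column by column. Let $\Theta_N$ be a valid
skeleton with this result. The claim about the support holds for any $X$.

The word has $2N^2+2$ \emph{delimiters} $\tc$ and $\te$. Each node has at most two
children and writes boundedly many letters. Descend from the root, always into a
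child whose subtree writes the most delimiters of the result. For large $N$ we
reach a node whose subtree $X$ writes between one quarter and three quarters of
them. Mark this node. Call a letter \emph{low} if it is written in $X$, and
\emph{high} otherwise. The low letters form at most $K$ factors, so the status
changes at most $2K$ times along the word.

Each row corresponds to the factor made of its $N$ blocks and their $N+1$
delimiters, and likewise each column. A change of status falls inside at most one
of these factors. So all but at most $2K$ rows and columns are \emph{uniform},
that is, entirely low or entirely high. The others contain at most $2K(N+1)$
delimiters. For large $N$, some row or column is therefore entirely low, and some
row or column is entirely high.

A uniform row and a uniform column of opposite status meet in a number whose
coordinate in $\delta_N$ is $\pm1$. If there are uniform rows of both kinds,
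every uniform column belongs to such a pair. Otherwise all uniform rows have the
same status and some column has the opposite one, so every uniform row belongs to
such a pair. In both cases there are at least $N-2K$ pairs.
\end{proof}

\subsection{Amalgamation}

We use Kruskal's theorem~\cite{Kru60} in the following form. Consider finite
ordered trees labelled in a well-quasi-order, where comparable labels have the
same number of children. An \emph{embedding} $\varphi$ maps each node $v$ to a
node with a greater or equal label, and maps the $i$-th child of $v$ into the
subtree at the $i$-th child of $\varphi(v)$. Then every infinite sequence of
trees has an infinite subsequence in which each tree embeds in all later ones.

\begin{proof}[End of the proof of Theorem~\ref{thm:sep}]
Label each node of $\Theta_N$ by its rule, by whether it is marked, and by the
vectors $\gamma$ at the node and at its children. Compare the first two items by
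equality and the vectors componentwise. This is a well-quasi-order by Dickson's
lemma. So one of the skeletons, say $\Theta$, has an embedding $\varphi_N$ into
$\Theta_N$ for all $N$ in an infinite set $\mathcal N$. Each $\varphi_N$ preserves
the root and the marked node $v_*$.

Thus $\Theta_N$ is obtained from $\Theta$ by inserting, above each node $v$ other
than the root, a possibly empty part $C_{N,v}$ with one hole. The states at its
top and at its hole are both the state of $v$. Write $\gamma(v)$ for the vector
of $v$ in $\Theta$. In $\Theta_N$, write $\gamma(v)+\nu_N(v)$ for the vector at
$\varphi_N(v)$, and $\gamma(v)+\nu'_N(v)$ for the vector at the top of $C_{N,v}$.
By the choice of labels, $\nu_N(v)$ and $\nu'_N(v)$ are nonnegative. Since $v$
and $\varphi_N(v)$ have the same rule,
\begin{equation}\label{eq:nu}
\nu_N(v)=\sum_{v'\text{ child of }v}\nu'_N(v').\tag{$\ddagger$}
\end{equation}
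At the root, $\nu_N=0$.

Call a node of $\Theta$ \emph{lower} if it is a proper descendant of $v_*$. Let
$A_N$ be the sum of $\delta(C_{N,v})$ over the lower nodes $v$, and let $B_N$ be
the sum over the remaining nodes other than the root. Below, the constants in
$O(\cdot)$ depend only on $G'$ and $\Theta$. Cut $\Theta_N$ into the parts
$C_{N,v}$ and the single nodes $\varphi_N(v)$. A single node has bounded
$\|\delta\|$. Applying \eqref{eq:cut} to the marked subtree and to the whole
skeleton gives
\[
\|A_N-\delta_N\|=O(1),\qquad \|B_N+\delta_N\|=O(1).
\]

Let $N_0$ be large, and choose $d+1$ elements $N\geq N_0$ of $\mathcal N$. From
now on $N$ ranges over these. The vectors $\nu_N(v_*)\in\mathbb Z^d$ are linearly
dependent, so there are integers $t_N$, not all zero, with
$\sum_Nt_N\nu_N(v_*)=0$. Write $t_N=t_N^+-t_N^-$ for the positive and negative
parts, and put $T=\sum_N|t_N|$. Let $w_N(v)$ be $t_N^-$ if $v$ is lower, and
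$t_N^+$ otherwise. Form a skeleton $\Theta^*$ from $\Theta$ by stacking, above
each node $v$ other than the root, $w_N(v)$ copies of $C_{N,v}$ for each $N$, in
any order.

We check that $\Theta^*$ is valid. By induction from the leaves, the vectors at
$v$ and at the top of the stack above $v$ are
\[
\gamma(v)+\sum_Nw_N(v)\,\nu_N(v)\qquad\text{and}\qquad
\gamma(v)+\sum_Nw_N(v)\,\nu'_N(v).
\]
For $v\neq v_*$, the first formula follows from \eqref{eq:nu}, since $v$ and its
children have the same weights $w_N$. For $v=v_*$ we use in addition
$\sum_Nt_N^-\nu_N(v_*)=\sum_Nt_N^+\nu_N(v_*)$. Going up through one copy of
$C_{N,v}$ replaces one summand $\nu_N(v)$ by $\nu'_N(v)$, which gives the second
formula. The vector at the hole of this copy is at least $\gamma(v)+\nu_N(v)$,
because all other summands are nonnegative. So each vector inside the copy is at
least the corresponding vector of $\Theta_N$, and hence is nonnegative. The
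vector at the root is $0$.

Cut $\Theta^*$ into the nodes of $\Theta$ and the inserted copies. This cuts
$O(T)$ edges, so \eqref{eq:cut} for the whole skeleton gives
\[
\Bigl\|\sum_N\bigl(t_N^-A_N+t_N^+B_N\bigr)\Bigr\|=O(T),
\qquad\text{and hence}\qquad
\Bigl\|\sum_Nt_N\delta_N\Bigr\|=O(T).
\]
On the other hand, the vectors $\delta_N$ have pairwise disjoint supports. By
Lemma~\ref{lem:grid},
\[
\Bigl\|\sum_Nt_N\delta_N\Bigr\|=\sum_N|t_N|\,\|\delta_N\|\geq T\,(N_0-2K).
\]
Since $T\geq1$ and $N_0$ was chosen after $\Theta$, this is a contradiction for
$N_0$ large enough. Hence $L_j\fin\notin\Tr(3,j)$.
\end{proof}

Theorem~\ref{thm:main} now follows. Proposition~\ref{prop:trade} reduces it to
$m=m'=3$. In that case the classes are constant from $n=4$ on by
Theorem~\ref{thm:collapse}, and increase strictly up to $n=4$ by
Theorem~\ref{thm:sep}.

\section{Conclusions}

We have determined all inclusions among the classes of string languages, and
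among the classes of tree languages, generated by abstract categorial grammars of
order three and above. The collapse also provides a normal form. Any such
grammar, whatever its order, can be replaced by one which composes bounded tuples
of contexts and passes such tuples from binders to variables.

Two questions lie outside our results. Our translations introduce constants whose
images contain no object constant, so they do not settle the hierarchy of
lexicalized grammars. Moreover, Lemma~\ref{lem:iso} depends on the object
signature being a tree signature. Languages of lambda terms over higher-order
object signatures, such as those used in semantics, would need a different
argument.

\end{document}
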